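# A Short Proof of Persistence for Stochastic Functional Kolmogorov Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Nguyen and Yin proved that a Kolmogorov system with noise and memory is strongly stochastically persistent if every invariant measure on the boundary can be invaded. We give a short, self-contained proof. If a small negative moment of the solution were too large, a discounted sum of its weighted laws would be almost subinvariant. Testing this one inequality against a Lyapunov function, against indicators, and against the constant 1 produces a boundary invariant measure that violates the invasion condition. The argument needs neither the nondegeneracy nor the extra growth hypothesis of the original theorem, and it gives an exponential moment estimate at all times. We also give a short proof of the companion theorem on the unique interior invariant measure.

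**Contents.** 1. Introduction. 2. Main Results. 3. Preliminaries and Key Technical Results. 4. Persistence. 5. Applications.

## 1. Introduction

This paper gives a new proof of the persistence theorem of Nguyen, Nguyen and Yin [14]. The question behind that theorem comes from ecology: when do $n$ interacting populations all stay away from zero in the long run? The classical model is the Kolmogorov system
$$\dot x_i=x_if_i(x_1,\dots,x_n),\qquad i=1,\dots,n.$$
A fluctuating environment adds multiplicative noise, and maturation or regeneration times make the rates depend on the past.

Without memory, the answer is given by the growth rates of rare species, averaged over the invariant measures on the boundary. This approach goes back to Hofbauer's average Lyapunov functions [10]. It was developed for stochastic models by Schreiber, Benaïm and Atchadé [16], Hening and Nguyen [9], and Benaïm [4].

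With memory, the state is a path segment. The state space is not locally compact, and a population can be small now although its history is far from the boundary. The proof in [14] has five stages after its preliminary estimates:

1. The drift of a logarithmic Lyapunov functional is shown to have mean zero under invariant measures.
2. A uniform negative drift is obtained on compact subsets of the boundary.
3. This drift is transferred to segments whose present value is small.
4. A log-Laplace expansion converts it into a moment contraction.
5. A stopping time joins that contraction to the one at infinity.

Földes and Stacy [7] recently found a shorter route to persistence for these equations, through a general theorem with six hypotheses. Their proof uses martingale laws of large numbers and almost sure tightness of empirical measures. Their general theorem controls the fraction of time spent near the boundary, whereas the theorem of [14] controls the law at each large time. Van den Bosch and Stavroulakis [5] obtain bounds of the latter kind for a different, scalar class of delay equations, by comparison with a linear equation.

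We replace the five stages by one compactness argument, Proposition 4.1. Weight the law of the solution by a small negative power of the populations, and sum over past times with a discount. If the weighted moment is too large, the normalized sum satisfies
$$\nu\le \nu Q+\text{a small error},$$
where $Q$ is a slight tilt of the transition kernel. This inequality gives tightness, invariance of the limit, and the sign of its growth rate. No neighborhood of the boundary has to be constructed, and no empirical measure, ergodic theorem or functional Itô calculus is used to prove persistence.

Several ingredients are borrowed, and all of these are proved below in the form needed.

- The Lyapunov functional, and the idea of gaining compactness after one delay interval, come from [14].
- The choice of species weights follows [16], and negative powers of a weighted product appear in [4, 9, 14].
- Tilted kernels are standard in the theory of moment Lyapunov exponents [1, 2]; see [3] for a recent use near invariant sets. Our discounted sum is a truncated resolvent, a familiar substitute for an eigenvector, and it requires no spectral gap.
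- The uniqueness proof uses the asymptotic coupling of [8] with a state-dependent gain, as in [14]. We shorten its analysis by the nonnegative local martingale device of [12].

The contribution of this paper is the argument of Proposition 4.1.

Section 2 states the results. Section 3 proves a moment estimate and a compactness lemma. Section 4 proves persistence and then uniqueness, and Section 5 gives two examples.

## 2. Main Results

We first collect the notation.

| Symbol | Meaning |
|---|---|
| $r$, $\tau$ | the delay $r>0$, and $\tau=2r$ |
| $\mathcal C_+$ | $C([-r,0];[0,\infty)^n)$, with the supremum norm |
| $x$ | the present value $\varphi(0)$ of $\varphi\in\mathcal C_+$ |
| $\mathcal C_+^\circ$ | segments with $\varphi_i(s)>0$ for all $i$ and $s$ |
| $\partial\mathcal C_+$ | segments with $\varphi_i\equiv0$ for some $i$ |
| $\mathcal Z$ | the closed set of segments with $x_1\cdots x_n=0$ |
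| $X_t$ | the segment $s\mapsto X(t+s)$, $s\in[-r,0]$ |
| $B$, $E$ | a standard Brownian motion in $\mathbb R^n$, and $E=\Gamma^\top B$ for an $n\times n$ matrix $\Gamma$ |
| $\Sigma=(\sigma_{ij})$ | $\Gamma^\top\Gamma$ |
| $P_t$, $P$ | the transition semigroup of $X_t$, and $P=P_\tau$ |
| $\nu(\psi)$ | $\int\psi\,d\nu$ |
| $C$ | a constant depending only on the equation, which may change from line to line |

The system is
$$dX_i(t)=X_i(t)f_i(X_t)\,dt+X_i(t)g_i(X_t)\,dE_i(t),\qquad X_0=\varphi\in\mathcal C_+.\tag{2.1}$$
Put
$$H_i=f_i-\tfrac12\sigma_{ii}g_i^2,\qquad F=\sum_i\big(|f_i|+g_i^2\big).$$

**Assumption 2.1.** The maps $f_i,g_i:\mathcal C_+\to\mathbb R$ are Lipschitz on bounded sets. There are $c\in(0,\infty)^n$, positive constants $\gamma_b,\gamma_0,A_0,M$ and $A_1>A_2>0$, a continuous $h:\mathbb R^n\to[0,\infty)$, and a probability measure $\mu$ on $[-r,0]$ such that, on $\mathcal C_+$,
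$$
\begin{aligned}
&\frac{\sum_ic_ix_if_i(\varphi)}{1+c\cdot x}-\frac{\sum_{i,j}\sigma_{ij}c_ic_jx_ix_jg_i(\varphi)g_j(\varphi)}{2(1+c\cdot x)^2}+\gamma_bF(\varphi)\\
&\qquad\le A_0\mathbf 1_{\{|x|<M\}}-\gamma_0-A_1h(x)+A_2\int_{-r}^0h(\varphi(s))\,\mu(ds).
\end{aligned}\tag{2.2}
$$

Let $\mathcal M$ be the set of ergodic invariant probability measures carried by $\partial\mathcal C_+$. Let $\operatorname{Conv}(\mathcal M)$ be the set of their finite convex combinations. The invasion rates of an invariant probability measure $\pi$ are $\lambda_i(\pi)=\pi(H_i)$. They are finite by Section 3.2.

**Assumption 2.2.** For every $\pi\in\operatorname{Conv}(\mathcal M)$, $\max_i\lambda_i(\pi)>0$.

**Definition 2.1.** The solution is *strongly stochastically persistent* if for each $\varepsilon>0$ there is $R$ such that, for all $\varphi\in\mathcal C_+^\circ$ and all $i$,
$$\liminf_{t\to\infty}\mathbb P_\varphi\{R^{-1}\le X_i(t)\le R\}\ge1-\varepsilon.$$

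**Theorem 2.1.** *Under Assumptions 2.1 and 2.2, the solution of (2.1) is strongly stochastically persistent. More precisely, there are $q,\delta,K>0$ and a finite function $W$ on $\mathcal C_+\setminus\mathcal Z$ such that*
$$\mathbb E_\varphi\sum_i\big(X_i(t)^q+X_i(t)^{-q}\big)\le K\big(1+e^{-\delta t}W(\varphi)\big)\tag{2.3}$$
*for all $t\ge0$ and $\varphi\notin\mathcal Z$. Moreover, $\mathcal C_+^\circ$ carries an invariant probability measure.*

**Remark 1.** Assumption 2.1 consists of parts (2) and (3) of [14, Assumption 2.1], and Assumption 2.2 is [14, Assumption 2.3]. Thus Theorem 2.1 contains [14, Theorem 2.1]. We do not use the nondegeneracy condition [14, Assumption 2.1(1)] or the growth condition [14, Assumption 2.2].

For uniqueness we add the hypothesis [14, Assumption 2.4].

**Assumption 2.3.** The matrix $(\sigma_{ij}g_ig_j)$ has a uniformly bounded inverse on $\mathcal C_+^\circ$. There are $D_0,d_0>0$ such that each function $u$ among $f_i,g_i,g_i^2$ satisfies
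$$|u(\varphi)-u(\tilde\varphi)|\le D_0\int_{-r}^0|\varphi(s)-\tilde\varphi(s)|\big(1+|\varphi(s)|+|\tilde\varphi(s)|\big)^{d_0}(\delta_0+\mu)(ds)$$
for $\varphi,\tilde\varphi\in\mathcal C_+^\circ$. Here $\delta_0$ is the unit mass at $s=0$.

**Theorem 2.2.** *Under Assumptions 2.1–2.3, exactly one invariant probability measure is carried by $\mathcal C_+^\circ$.*

## 3. Preliminaries and Key Technical Results

Assumption 2.1 is in force throughout. Besides textbook stochastic calculus and weak convergence, we use three standard facts.

- **(F1)** A stochastic functional equation whose coefficients are Lipschitz on bounded sets has a pathwise unique solution up to its explosion time. If there is no explosion, its segments form a Markov process [11, 13].
- **(F2)** Every invariant probability measure of a measurable Markov semigroup on a Polish space is a mixture of ergodic ones [6].
- **(F3)** If an integrable random vector in $\mathbb R^n$ takes values in a convex set, closed or not, then its mean lies in that set [15].

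### 3.1. Existence, positivity, and moment estimates

Extend $f_i,g_i$ to signed segments by composing with the positive part. Up to explosion, the solution given by (F1) satisfies
$$X_i(t)=x_ie^{Y_i(t)},\qquad Y_i(t)=\int_0^tH_i(X_s)\,ds+\int_0^tg_i(X_s)\,dE_i(s).\tag{3.1}$$
In particular, it stays in $\mathcal C_+$. Note that $Y_i$ is defined even when $x_i=0$.

**Lemma 3.1.** *The solution is global. There are $p\in(0,1]$ and a continuous function $V(\varphi)\ge(1+c\cdot x)^p$ such that, for all $\varphi\in\mathcal C_+$,*
$$P_tV(\varphi)\le e^{-p\gamma_0t}V(\varphi)+C,\qquad t\ge0,\tag{3.2}$$
$$\mathbb E_\varphi\int_0^\tau F(X_t)\,dt\le CV(\varphi),\tag{3.3}$$
$$\mathbb E_\varphi\big[V(X_t)e^{p^2|Y(t)|}\big]\le CV(\varphi),\qquad 0\le t\le\tau,\tag{3.4}$$
$$\mathbb P_\varphi\Big\{\sup_{t\le\tau}V(X_t)\ge R\Big\}\le CV(\varphi)/R,\qquad R>0.\tag{3.5}$$

*Proof.* Choose $\gamma>0$ with $A_2e^{\gamma r}=A_1$, and set
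$$J(\varphi)=A_2\int_{-r}^0\mu(ds)\int_s^0e^{\gamma(u-s)}h(\varphi(u))\,du,\qquad U=\ln(1+c\cdot x)+J.$$
Along the solution, the inner integral equals $\int_{t+s}^te^{\gamma(u-t-s)}h(X(u))\,du$. Differentiating gives
$$\frac d{dt}J(X_t)\le A_1h(X(t))-A_2\int_{-r}^0h(X(t+s))\,\mu(ds)-\gamma J(X_t).$$
By Itô's formula and (2.2), the drift of $U(X_t)$ is therefore at most
$$A_0\mathbf 1_{\{|x|<M\}}-\gamma J-\gamma_0-\gamma_bF\ \le\ A_0\mathbf 1_{\{U\le K_0\}}-\gamma_0-\gamma_bF,$$
where $K_0=\ln(1+|c|M)+A_0/\gamma$. The martingale part of $dU(X_t)$ is $\sum_i\frac{c_iX_i}{1+c\cdot X}g_i\,dE_i$, and each fraction lies in $[0,1]$.

Fix $p\in(0,1]$ with $p(1+3\|\Sigma\|)\le\gamma_b/2$, and put $V=e^{pU}$. For $\eta\in[-p^2,p^2]^n$, let $Z(t)=V(X_t)e^{\eta\cdot Y(t)}$. We have $|\eta\cdot H|\le p^2(1+\|\Sigma\|)F$, and the quadratic variation of $\ln Z$ has rate at most $4p^2\|\Sigma\|F$. Hence the drift of $Z$ is at most
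$$pZ\big(A_0\mathbf 1_{\{U\le K_0\}}-\gamma_0-\tfrac12\gamma_bF\big).\tag{3.6}$$

So $e^{-pA_0t}Z(t)$ is a nonnegative local supermartingale. For $\eta=0$, its maximal inequality excludes explosion and gives (3.5). Summing $\mathbb E_\varphi Z(t)\le e^{pA_0t}V(\varphi)$ over $\eta\in\{-p^2,p^2\}^n$ gives (3.4).

Finally, for $\eta=0$ the expression (3.6) is at most $C-p\gamma_0V-\frac12p\gamma_bF$, because $V\ge1$. Localization and Fatou's lemma give (3.2) and (3.3). ∎

### 3.2. Tightness and convergence of almost invariant measures

By (3.3), the stochastic integrals in (3.1) have mean zero on $[0,\tau]$. Define
$$\ell(\varphi)=\mathbb E_\varphi Y(\tau)=\int_0^\tau P_tH(\varphi)\,dt\in\mathbb R^n.$$
Jensen's inequality and (3.4) give $|\ell|\le p^{-2}\ln(CV)$, and hence $|\ell|^2\le CV$.

**Lemma 3.2.** *Let $\nu_k$ be probability measures on $\mathcal C_+$ with*
$$\sup_k\nu_k(V)<\infty,\qquad \sup_A|\nu_k(A)-\nu_kP(A)|\to0.$$
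*Then, along a subsequence, $\nu_k$ converges weakly to a probability measure $\pi=\pi P$, and $\nu_k(\ell)\to\pi(\ell)$.*

*Proof.* *Continuity.* Let $\varphi_k\to\varphi$, and drive the corresponding solutions by the same noise. For $R>\sup_k\|\varphi_k\|$, let $T_k$ be the first time at which $|X^{\varphi_k}|$ or $|X^\varphi|$ reaches $R$. The Lipschitz condition and the inequalities of Doob and Gronwall give
$$\mathbb E\sup_{t\le\tau\wedge T_k}\Big(|X^{\varphi_k}(t)-X^\varphi(t)|^2+|Y^{\varphi_k}(t)-Y^\varphi(t)|^2\Big)\le C_R\|\varphi_k-\varphi\|^2.$$
By (3.5), $\sup_k\mathbb P\{T_k\le\tau\}\to0$ as $R\to\infty$. Thus $X_\tau^{\varphi_k}\to X_\tau^\varphi$ and $Y^{\varphi_k}(\tau)\to Y^\varphi(\tau)$ in probability. The variables $Y^{\varphi_k}(\tau)$ are uniformly integrable by (3.4). So $P$ is Feller and $\ell$ is continuous.

*Tightness.* Fix $R_0$ and consider all initial data with $V(\varphi)\le R_0$. For large $R$, let $T$ be the first time $t\ge0$ at which $|X(t)|=R$. For $r\le t<T$ we have $\|X_t\|\le R$, so the coefficients of (2.1) are bounded by a constant $C_R$. Therefore
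$$\mathbb E_\varphi|X(t\wedge T)-X(s\wedge T)|^4\le C_R|t-s|^2,\qquad s,t\in[r,2r].$$
By Kolmogorov's criterion, the laws of these bounded stopped paths on $[r,2r]$ form a tight family. The stopped path is the segment $X_\tau$ unless $T\le\tau$. By (3.5), that event has uniformly small probability when $R$ is large. Hence $\{P(\varphi,\cdot):V(\varphi)\le R_0\}$ is tight.

*Conclusion.* Markov's inequality for $V$ now shows that $(\nu_kP)$ is tight. Along a subsequence it converges weakly to some $\pi$, and by hypothesis so does $\nu_k$. The Feller property gives $\pi=\pi P$. Since $\ell$ is continuous and $\nu_k(|\ell|^2)$ is bounded, $\nu_k(\ell)\to\pi(\ell)$. ∎

We record three properties of any probability measure $\pi=\pi P$.

First, (3.2) gives $\pi(V\wedge N)\le\pi\big(N\wedge(e^{-p\gamma_0j\tau}V+C)\big)$. Letting $j\to\infty$ and then $N\to\infty$, we obtain
$$\pi(V)\le C.\tag{3.7}$$

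Second, $\bar\pi=\tau^{-1}\int_0^\tau\pi P_t\,dt$ is invariant for the whole semigroup, and it equals $\pi$ if $\pi$ already is. By (3.3) and (3.7), $\bar\pi(F)<\infty$, and
$$\pi(\ell)=\tau\lambda(\bar\pi).\tag{3.8}$$

Third, (3.1) shows that for $t\ge r$ the segment $X_t$ lies in $\partial\mathcal C_+$ if $\varphi\in\mathcal Z$, and in $\mathcal C_+^\circ$ otherwise. Since $\pi P_t=\pi P_{\tau+t}$,
$$\pi(\mathcal Z)=1\ \Rightarrow\ \bar\pi(\partial\mathcal C_+)=1,\qquad\quad \pi(\mathcal Z)=0\ \Rightarrow\ \bar\pi(\mathcal C_+^\circ)=1.\tag{3.9}$$

## 4. Persistence

We now add Assumption 2.2, and begin by choosing weights for the species.

**Lemma 4.1.** *There is $\rho\in(0,\infty)^n$ with $\sum_i\rho_i=1$ such that $\rho\cdot\pi(\ell)>0$ for every probability measure $\pi=\pi P$ carried by $\mathcal Z$.*

*Proof.* Let $\Lambda\subset\mathbb R^n$ be the set of vectors $\pi(\ell)$ for such $\pi$. It is convex, and it is nonempty because the zero segment is a fixed point. It is compact by (3.7), Lemma 3.2 and the closedness of $\mathcal Z$.

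By (3.9) and (F2), each $\bar\pi$ is a mixture of elements of $\mathcal M$. By (F3), $\lambda(\bar\pi)$ belongs to $\lambda(\operatorname{Conv}(\mathcal M))$. Thus (3.8) and Assumption 2.2 show that $\Lambda$ does not meet the closed cone $(-\infty,0]^n$.

Strict separation gives $\rho\in[0,\infty)^n$ with $\min_{v\in\Lambda}\rho\cdot v>0$. Increase all its coordinates slightly and normalize. ∎

Put $G(\varphi)=\prod_ix_i^{\rho_i}$. This function is continuous and vanishes exactly on $\mathcal Z$. The next proposition is the main step.

**Proposition 4.1.** *For all sufficiently small $\theta>0$, the function $W=VG^{-\theta}$ and the number $\beta=1-\theta^2$ satisfy*
$$P^jW(\varphi)\le\theta^{-3}\big(1+\beta^jW(\varphi)\big),\qquad j\ge0,\quad\varphi\notin\mathcal Z.\tag{4.1}$$

*Proof.* Take $\theta\le p^2/2$. Constants below do not depend on $\theta$, $j$ or $\varphi$. Let $S=\rho\cdot Y(\tau)$. By (3.1), $G(X_\tau)=G(\varphi)e^S$, so off $\mathcal Z$ we may define
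$$Q\psi:=G^\theta P(G^{-\theta}\psi),\qquad\text{that is,}\qquad Q\psi(\varphi)=\mathbb E_\varphi\big[e^{-\theta S}\psi(X_\tau)\big].$$
Taylor's formula gives
$$e^{-\theta S}\le1+C\theta e^{p^2|S|},\qquad e^{-\theta S}\le1-\theta S+C\theta^2e^{p^2|S|}.$$
Since $|S|\le|Y(\tau)|$, the estimate (3.4) yields
$$Q\psi\le P\psi+C\theta V\quad(0\le\psi\le V),\qquad\quad Q1\le1-\theta\,\rho\cdot\ell+C\theta^2V.\tag{4.2}$$

Suppose that (4.1) fails for some $\theta$, $j$ and $\varphi$. Define measures on $\mathcal C_+\setminus\mathcal Z$ by
$$m_k(\psi)=P^k(G^{-\theta}\psi)(\varphi),\qquad m=\sum_{k=0}^j\beta^{j-k}m_k.$$
Then $m_{k+1}=m_kQ$, and $m(V)<\infty$ because $QV\le CV$. Shifting the summation index gives
$$\beta m\le mQ+\beta^{j+1}m_0.$$
The failure of (4.1) implies
$$\theta^3m(V)\ge\theta^3m_j(V)>1+\beta^jm_0(V).$$
Consequently, for $0\le\psi\le V$,
$$m(\psi)=\beta m(\psi)+\theta^2m(\psi)\le m(Q\psi)+(\theta^3+\theta^2)\,m(V).$$
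Also $m_k(G^\theta)=1$ for each $k$, so $m(G^\theta)\le\theta^{-2}\le\theta\,m(V)$. The probability measure $\nu=m/m(1)$ therefore satisfies
$$\nu(\psi)\le\nu(Q\psi)+2\theta^2\nu(V)\quad(0\le\psi\le V),\qquad\quad\nu(G^\theta)\le\theta\,\nu(V).\tag{4.3}$$

We combine the first inequality of (4.3) with (4.2), for three choices of $\psi$.

1. For $\psi=V$, (3.2) gives $\nu(V)\le(e^{-p\gamma_0\tau}+C\theta)\nu(V)+C$. Hence $\nu(V)\le C$ once $\theta$ is small.
2. For $\psi=\mathbf 1_A$, we get $\nu(A)\le\nu P(A)+C\theta$. Passing to complements, $\sup_A|\nu(A)-\nu P(A)|\le C\theta$.
3. For $\psi=1$, we get $1\le1-\theta\,\rho\cdot\nu(\ell)+C\theta^2$. Hence $\rho\cdot\nu(\ell)\le C\theta$.

The second inequality of (4.3) gives $\nu(G\wedge1)\le\nu(G^\theta)\le C\theta$.

If (4.1) failed along a sequence $\theta\to0$, items 1 and 2 would allow us to apply Lemma 3.2 to the corresponding measures $\nu$. The limit $\pi=\pi P$ would satisfy $\pi(G\wedge1)=0$ and, by item 3, $\rho\cdot\pi(\ell)\le0$. This contradicts Lemma 4.1. ∎

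**Remark 2.** The discount keeps the last term $m_j$ at full weight while bounding $m(G^\theta)$ independently of $j$. This is why the conclusion holds at each time and not merely on average. The discount costs only $\theta^2$, which is negligible beside the growth term of order $\theta$ in item 3.

**Proof of Theorem 2.1.** Fix $\theta\le p^2/2$ for which (4.1) holds. By (3.1) and (3.4), $P_sW\le CW$ for $0\le s\le\tau$. Writing $t=j\tau+s$, we find $K,\delta>0$ such that
$$P_tW(\varphi)\le K\big(1+e^{-\delta t}W(\varphi)\big),\qquad t\ge0,\quad\varphi\notin\mathcal Z.\tag{4.4}$$

We have $(1+|x|)^p\le CV$, as well as $G\le1+|x|$ and $G\le x_i^{\rho_i}(1+|x|)$. Since $\theta\le p/2$, both $(1+|x|)^{p/2}$ and $x_i^{-\theta\rho_i}$ are at most $CW$. With $q=\theta\min_i\rho_i$, it follows that $\sum_i(x_i^q+x_i^{-q})\le CW$. This proves (2.3), after enlarging $K$. Markov's inequality then gives
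$$\limsup_{t\to\infty}\mathbb P_\varphi\big\{X_i(t)\notin[R^{-1},R]\text{ for some }i\big\}\le KR^{-q}.$$
The right side does not depend on $\varphi$, so the solution is strongly stochastically persistent.

Finally, fix $\varphi\in\mathcal C_+^\circ$ and apply Lemma 3.2 to $\nu_k=k^{-1}\sum_{j<k}P^j(\varphi,\cdot)$. Its hypotheses follow from (3.2) and telescoping. Set $W=\infty$ on $\mathcal Z$, so that $W$ is lower semicontinuous. By (4.4), the limit $\pi$ has $\pi(W)<\infty$, and hence $\pi(\mathcal Z)=0$. By (3.9), the invariant measure $\bar\pi$ is carried by $\mathcal C_+^\circ$. ∎

We turn to uniqueness, which uses only Lemma 3.1 from the preceding work.

**Lemma 4.2.** *Suppose Assumptions 2.1 and 2.3 hold, and let $\varphi,\tilde\varphi\in\mathcal C_+^\circ$. There are processes $X$ and $\hat X$ on one probability space such that $X$ has law $\mathbb P_\varphi$, the law of $\hat X$ is equivalent to $\mathbb P_{\tilde\varphi}$, and $\|X_t-\hat X_t\|\to0$ with positive probability.*

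*Proof.* Let $\Theta=\operatorname{diag}(g_1,\dots,g_n)\Gamma^\top$. Since $\Theta\Theta^\top=(\sigma_{ij}g_ig_j)$, the inverse $\Theta^{-1}$ is bounded on $\mathcal C_+^\circ$. Taking logarithms componentwise, the solution from $\varphi$ satisfies $d\ln X=H(X_t)\,dt+\Theta(X_t)\,dB$.

For a constant $\kappa$ chosen below, define $\tilde X$ by $\tilde X_0=\tilde\varphi$ and
$$d\ln\tilde X=H(\tilde X_t)\,dt+\kappa\,a(t)z(t)\,dt+\Theta(\tilde X_t)\,dB,$$
where
$$z=\ln X-\ln\tilde X,\qquad a=(1+|X|+|\tilde X|)^{2d_0+2}.$$
By (F1), the pair $(\ln X,\ln\tilde X)$ exists up to an explosion time $\zeta$.

Put $w=a|z|^2$. Since $|X-\tilde X|\le(|X|+|\tilde X|)|z|$, Assumption 2.3 and Jensen's inequality give a constant $D$, independent of $\kappa$, with
$$|H(X_t)-H(\tilde X_t)|^2+\|\Theta(X_t)-\Theta(\tilde X_t)\|_{\rm HS}^2\le Dw(t)+D\int_{-r}^0w(t+s)\,\mu(ds).$$
By Itô's formula and $a\ge1$, the drift of $e^t|z(t)|^2$ is at most
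$$e^t\Big((2+D-2\kappa)\,w(t)+D\int_{-r}^0w(t+s)\,\mu(ds)\Big).$$
The delayed term integrates over $[0,t]$ to at most $De^r\int_{-r}^te^uw(u)\,du$. Choosing $2\kappa=3+D+De^r$, we obtain
$$e^t|z(t)|^2+\int_0^te^uw(u)\,du\le C_0+N(t),\qquad t<\zeta,\tag{4.5}$$
where $C_0$ depends on the initial data and $N$ is a continuous local martingale. The right side is a nonnegative local martingale, so it is almost surely bounded on $[0,\zeta)$. Thus $z$ is bounded, $\zeta=\infty$, and $z$ decays exponentially.

By (3.2), (3.5) and the Markov property, the probability that $V(X_t)\ge k^2$ somewhere on $[k\tau,(k+1)\tau]$ is $O(k^{-2})$. By the Borel–Cantelli lemma, $|X(t)|$ grows at most polynomially. So does $|\tilde X(t)|$, since $z$ is bounded. Hence $\|X_t-\tilde X_t\|\to0$ almost surely. Moreover, by (4.5), the control $v=\kappa a\,\Theta(\tilde X_t)^{-1}z$ satisfies
$$\int_0^\infty|v|^2dt\le C\sup_{t\ge0}\big(e^{-t}a(t)\big)\int_0^\infty e^tw(t)\,dt<\infty\qquad\text{a.s.}$$

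Choose $R$ so that $T=\inf\{t:\int_0^t|v|^2ds\ge R\}$ is infinite with positive probability. By Girsanov's theorem, $\hat B(t)=B(t)+\int_0^{t\wedge T}v\,ds$ is a Brownian motion on $[0,\infty)$ under an equivalent probability measure. Let $\hat X$ solve (2.1) from $\tilde\varphi$, driven by $\hat B$. Its law is equivalent to $\mathbb P_{\tilde\varphi}$, and pathwise uniqueness gives $\hat X=\tilde X$ on $\{T=\infty\}$. ∎

**Proof of Theorem 2.2.** Existence is part of Theorem 2.1. If uniqueness failed, (F2) would give two distinct ergodic measures $\pi,\tilde\pi$ carried by $\mathcal C_+^\circ$. Choose a bounded Lipschitz function $\psi$ with $\pi(\psi)\ne\tilde\pi(\psi)$.

By Birkhoff's theorem, there are $\varphi,\tilde\varphi\in\mathcal C_+^\circ$ such that $t^{-1}\int_0^t\psi(X_s)\,ds$ tends to $\pi(\psi)$ almost surely under $\mathbb P_\varphi$, and to $\tilde\pi(\psi)$ almost surely under $\mathbb P_{\tilde\varphi}$. On the event of positive probability in Lemma 4.2, these two limits coincide. This is a contradiction. ∎

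## 5. Applications

The models in [14, Section 5] illustrate the scope of the invasion criterion. The two examples here show what is gained by removing the two hypotheses named in Remark 1.

### 5.1. Delayed Lotka–Volterra competition with degenerate noise

Let $n=2$, $g_i=1$ and
$$f_i(\varphi)=a_i-\sum_j\big(b_{ij}x_j+\hat b_{ij}\varphi_j(-r)\big),$$
where $b_{ij},\hat b_{ij}\ge0$ and $b_{ii}>0$. The matrix $\Sigma$ may be singular.

Take $c=(1,1)$, $h(x)=1+|x_1|+|x_2|$, and $\mu$ the unit mass at $-r$. The first term of (2.2) is at most $C-bh(x)$ for some $b>0$, the second is nonpositive, and $F\le C\big(h(x)+h(\varphi(-r))\big)$. So (2.2) holds with $A_1=2b/5$, $A_2=b/5$, small $\gamma_b$, and large $A_0$ and $M$.

Put $\bar a_i=a_i-\sigma_{ii}/2$ and $\bar b_{ij}=b_{ij}+\hat b_{ij}$. The unit mass at the zero segment has invasion rates $(\bar a_1,\bar a_2)$. Under any other $\pi\in\mathcal M$, exactly one species $i$ is present. By stationarity, $Y_i(t)=\ln X_i(t)-\ln X_i(0)$ is bounded in probability, while $Y_i(t)/t\to\lambda_i(\pi)$. Hence $\lambda_i(\pi)=0$. It follows that $\pi(x_i)=\bar a_i/\bar b_{ii}$, and that $\lambda_j(\pi)=\bar a_j-\bar a_i\bar b_{ji}/\bar b_{ii}$ for $j\ne i$.

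Suppose that
$$\bar a_1,\bar a_2>0,\qquad \bar a_2\bar b_{11}>\bar a_1\bar b_{21},\qquad \bar a_1\bar b_{22}>\bar a_2\bar b_{12}.$$
Then every vector $\lambda(\pi)$, $\pi\in\mathcal M$, is nonnegative and nonzero. So Assumption 2.2 holds and the system is persistent. These are the conditions found in [14] for positive definite $\Sigma$.

### 5.2. Logistic growth regulated by the past maximum

Consider the scalar equation
$$dX(t)=X(t)\Big(a-X(t)-(X(t)-1)_+\|X_t\|\Big)dt+\sigma X(t)\,dB(t).$$
With $c=1$ and $\gamma_b=1/4$, the left side of (2.2) is at most $C-x/4$. Thus Assumption 2.1 holds with $h\equiv1$. The set $\mathcal M$ contains only the unit mass at zero, so Theorem 2.1 gives persistence whenever $a>\sigma^2/2$.

This equation is not covered by [14, Theorem 2.1]. Each alternative of [14, Assumption 2.2] implies
$$F(\varphi)\le k(x)+\int_{-r}^0k(\varphi(s))\,\mu'(ds)$$
for a locally bounded function $k$ on $[0,\infty)$ and a probability measure $\mu'$. Let $\varphi$ equal 2 except for a spike of height $R$ on an interval in $(-r,0)$ of sufficiently small $\mu'$-measure. As $R\to\infty$, the right side stays bounded while $F(\varphi)\to\infty$.
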